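\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\rin}{\rho_{\rm in}}
\newcommand{\fe}{f_{\rm e}}
\newcommand{\fo}{f_{\rm o}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\par\nopagebreak\noindent\ignorespaces}

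\title[Sharp asymptotics of dissipative kinetic equations]{Sharp asymptotics of linear dissipative kinetic equations in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time-relaxation and Fokker-Planck models in a bounded Lipschitz domain whose wall reflects diffusely, reflects specularly and absorbs in arbitrary measurable proportions. The $L^2$-decay rate is comparable to the principal eigenvalue of a Robin problem, uniformly for small Knudsen number $\ep$. For Maxwell boundary conditions and for uniformly absorbing walls, the diffusion limit holds for all $L^2$ data with the optimal error $\ep/\sqrt t$. For a general wall we prove convergence in operator norm to a mixed Dirichlet-Neumann problem, and we find the exact order of the time-averaged error.
\end{abstract}
\maketitle

\section{Introduction}
Let $\dif\mu:=(2\pi)^{-d/2}e^{-|v|^2/2}\dif v$ and $\la f\ra:=\int_{\R^d}f\dif\mu$. The two collision operators treated here are
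\begin{align*}
\LL_1f:=\la f\ra-f,\qquad \LL_2f:=(\na_v-v)\cdot\na_vf .
\end{align*}
Let $\Om\subset\R^d$ be a bounded connected Lipschitz domain with outward normal $n_x$ and surface measure $\dif\sigma$. Put $\Sigma:=\p\Om\times\R^d$ and $\Sigma_\pm:=\{(x,v)\in\Sigma:\pm n_x\cdot v>0\}$. For $i\in\{1,2\}$, $\ep\in(0,1]$ and $\phi\in C^{0,1}(\Om)$, we consider
\begin{align}\label{kin}
\left\{
\begin{aligned}
\ &\ep\p_tf_\ep+v\cdot\na_xf_\ep-\na_x\phi\cdot\na_vf_\ep=\ep^{-1}\LL_if_\ep &&\text{in }\R_+\times\Om\times\R^d,\\
&f_\ep|_{t=0}=\fin &&\text{in }\Om\times\R^d,\\
&f_\ep=\alpha\DD f_\ep+\beta\RR f_\ep &&\text{on }\R_+\times\Sigma_-,
\end{aligned}
\right.
\end{align}
with the diffuse and specular reflections
\begin{align*}
\DD f(x):=\sqrt{2\pi}\int_{\R^d}f\,(n_x\cdot v)_+\dif\mu,\qquad \RR f(x,v):=f(x,v-2(n_x\cdot v)n_x).
\end{align*}
We assume only that $\alpha,\beta:\p\Om\to[0,1]$ are measurable and that $\alpha+\beta\le1$.

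Write $\dif m:=e^{-\phi}\dif x\dif\mu$ and $H:=L^2(\Om\times\R^d,\dif m)$. Both the norm of $H$ and the operator norm are denoted by $\|\cdot\|$. By the solution of \eqref{kin} we mean $f_\ep(t)=S_\ep(t)\fin$, where $S_\ep$ is the contraction semigroup on $H$ constructed in Lemma~\ref{gen}. It is a weak solution, so there is no ambiguity when weak solutions are unique, as is presupposed in \cite{Zhu}. We do not study that uniqueness question.

The results are expressed through two self-adjoint realizations of $-\Delta_x+\na_x\phi\cdot\na_x$ in $L^2(\Om,e^{-\phi}\dif x)$. Set
\begin{align*}
\kappa:=\sqrt{\frac2\pi}\;\frac{1-\alpha-\beta}{1+\alpha+\beta}.
\end{align*}
The first realization, $A_\ep$, carries the Robin condition $\ep\,n_x\cdot\na_xu+\kappa u=0$. It is defined by the form
\begin{align}\label{robinform}
\int_\Om|\na_xu|^2e^{-\phi}\dif x+\frac1\ep\int_{\p\Om}\kappa|u|^2e^{-\phi}\dif\sigma,\qquad u\in H^1(\Om).
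\end{align}
The second, $A_0$, is defined by restricting this form to $V_0:=\{u\in H^1(\Om):\kappa u=0\text{ a.e. on }\p\Om\}$. It carries the Dirichlet condition where $\alpha+\beta<1$ and the Neumann condition elsewhere. Let $\Lambda_\ep\le\Lambda_0$ be the lowest eigenvalues of $A_\ep$ and $A_0$. Unless otherwise stated, the constants $C,c>0$ depend only on $d,\Om,\|\phi\|_{C^{0,1}(\Om)}$, and in particular not on $\ep,\alpha,\beta$.

The first theorem identifies the order of the decay rate.

\begin{theorem}\label{longtime}
For all $\ep\in(0,1]$ and $t\ge0$,
\begin{align}\label{decay}
\|S_\ep(t)\|\le Ce^{-c\Lambda_\ep t},\qquad\text{and}\qquad c\int_{\p\Om}(1-\alpha-\beta)\dif\sigma\le\Lambda_\ep\le C .
\end{align}
Conversely, $\int_0^\infty\|S_\ep(t)\|\dif t\ge1/\Lambda_\ep$. If $4\ep^2\Lambda_\ep\le1$, which is the case for $\ep\le c$, then also
\begin{align}\label{lower}
\|S_\ep(t)\|\ge e^{-(1+4\ep^2\Lambda_\ep)\Lambda_\ep t}.
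\end{align}
If $\alpha+\beta=1$ and $M_0$ is the mean of $\fin\in H$ with respect to $\dif m$, then
\begin{align*}
\|f_\ep(t)-M_0\|\le Ce^{-ct}\|\fin-M_0\|.
\end{align*}
\end{theorem}

Thus solutions decay to zero exponentially, uniformly in $\ep$, if and only if $\alpha+\beta<1$ on a set of positive measure. The next two theorems compare $f_\ep$ with
\begin{align*}
\rho(t):=e^{-tA_0}\rin,\qquad\rin:=\la\fin\ra .
\end{align*}
Let $\CC$ be the space with norm $\|f\|_\CC:=\|f\|+\|(1+|v|)\na_xf\|+\|\na_vf\|$.

\begin{theorem}\label{sharp}
Assume that $\alpha+\beta=1$, or that $\alpha+\beta\le\delta$ for a constant $\delta<1$. In the second case $C,c$ may depend on $\delta$. For all $\ep\in(0,1]$, $\fin\in H$ and $t>0$,
\begin{align}
\|f_\ep(t)-\rho(t)\|&\le C\frac{\ep}{\sqrt t}\,e^{-ct}\|\fin\|,\label{sharp1}\\
\|f_\ep-\rho\|_{L^2(\R_+;H)}&\le C\ep\|\fin\|.\label{sharp2}
\end{align}
For well-prepared data $\fin=\rin\in V_0$,
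\begin{align}\label{sharp3}
\|f_\ep-\rho\|_{L^\infty(\R_+;H)}\le C\ep\|\fin\|_{H^1(\Om)}.
\end{align}
More generally, if $\fin\in\CC$, $\rin\in V_0$ and $\fin$ is independent of $v$ on $\Sigma$, then
\begin{align}\label{sharp4}
\|f_\ep(t)-\rho(t)\|\le C\ep\|\fin\|_\CC+e^{-t/\ep^2}\|\fin-\rin\|.
\end{align}
Here the term $\|\na_v\fin\|$ can be omitted from $\|\fin\|_\CC$ if $i=2$ or $\phi$ is constant.
\end{theorem}

For a general wall the error involves the purely elliptic quantity
\begin{align*}
\omega_\ep:=\big\|(1+A_\ep)^{-1}-(1+A_0)^{-1}\big\| .
\end{align*}

\begin{theorem}\label{general}
For all $\ep\in(0,1]$, $\fin\in H$ and $t>0$,
\begin{align}\label{gen1}
\|f_\ep(t)-\rho(t)\|\le C(\ep+\omega_\ep)(t^{-1}+t)\,e^{-c\Lambda_\ep t}\|\fin\|,
\end{align}
and $\omega_\ep\to0$ as $\ep\to0$ with $\alpha,\beta$ fixed. The order $\ep+\omega_\ep$ is exact, in the sense that
\begin{align}\label{gen2}
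c\,(\ep+\omega_\ep)\le\sup_{\|\fin\|\le1}\Big\|\int_0^\infty e^{-t}(f_\ep-\rho)(t)\dif t\Big\|\le C(\ep+\omega_\ep).
\end{align}
If $\Om$ is of class $C^{1,1}$ and $\sup\kappa\le K(\ep+\inf\kappa)$, then, with $C$ depending also on $K$,
\begin{align}\label{gen3}
\|f_\ep(t)-e^{-tA_\ep}\rin\|\le C\ep\,(t^{-1/2}+t)\,e^{-c\Lambda_\ep t}\|\fin\|.
\end{align}
\end{theorem}

Estimate \eqref{gen3} holds uniformly over all constant values of $\alpha+\beta$, and whenever $1-\alpha-\beta=O(\ep)$. It therefore covers the transition from the Neumann to the Dirichlet limit. Proposition~\ref{optimal} shows that the order $\ep$ in Theorem~\ref{sharp} is attained by every datum for which $\rho$ is not stationary, and that the factor $t^{-1/2}$ and the $H^1$ norm cannot be improved. It also shows that for general walls the convergence can be arbitrarily slow, even with smooth coefficients. We do not claim a lower bound of order $\ep+\omega_\ep$ at each fixed time.

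The closest earlier work is that of Zhu \cite{Zhu}, on $C^{1,1}$ domains. There, decay uniform in $\ep$ is proved when $\alpha+\beta=1$, or when $\alpha+\beta$ is Lipschitz and at most $\delta<1$. The diffusion limit is proved when $\alpha+\beta=1$, without a rate for $L^2$ data and with the rate $\sqrt\ep$ for compatible data having two derivatives in $x$. Our theorems replace $\sqrt\ep$ by $\ep$ and remove the restrictions on the wall. Estimates \eqref{sharp1} and \eqref{sharp2} need no regularity or compatibility of the data. The only hypothesis on the data absent from \cite{Zhu} is the $v$-derivative in \eqref{sharp4} for $i=1$, which controls the action of the force on the initial layer.

The $L^2$-hypocoercivity method of \cite{DMS} was carried over to conservative walls in \cite{BCMT}. See also \cite{DHHM}, the variational approach of \cite{AAMN}, and the recent sharp estimates for specular reflection in \cite{DFZ}. For the Fokker-Planck model with general non-conservative walls, Krein-Rutman theorems are proved in \cite{FGM,CGMM}. These concern a fixed Knudsen number and smoother domains, whereas Theorem~\ref{longtime} determines how the rate depends on $\ep,\alpha,\beta$.

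For neutron transport with an absorbing wall and smooth data, errors of order $\ep$ are classical \cite{BSS}. Egger and Schlottbom \cite{ES14} proved convergence for the stationary problem in Lipschitz domains. They obtained the order $\ep$ in $C^{1,1}$ domains of $\R^3$, for sources in $L^p$ with $p>3$. Rates of order $\sqrt\ep$ in $L^2$ were obtained for smooth non-convex domains in \cite{GW,Ouyang} and for polygons in \cite{OW}. Those three papers also allow velocity-dependent inflow data, which create boundary layers of size one and are not considered here.

Our proofs use the even-parity variational principle of Vladimirov \cite{Vladimirov}; see also \cite{ES12}. Restricted to functions of $x$ alone it gives \eqref{robinform}, which is Marshak's boundary condition \cite{Marshak}. The diffusion equation is thus a Galerkin approximation of the kinetic one. In the setting of Theorem~\ref{sharp} its error is $O(\sqrt\ep)$ in the energy norm, and the Aubin-Nitsche duality argument squares this in $L^2$. The same mechanism gives operator error estimates in homogenization \cite{Suslina,MS}. Rough walls are handled by inverting the gradient in negative Sobolev spaces, an idea dual to the use of Bogovski\u\i's operator in \cite{DHHM}. As analyticity of $S_\ep$ is not available, we return to the time variable by a variant of the Plancherel proof of the Gearhart-Pr\"uss theorem \cite{HS}.

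Section~\ref{pre} sets up the variational formulation and the basic estimates. Theorem~\ref{longtime} is proved in Section~\ref{sec-long}, and Theorems~\ref{sharp} and~\ref{general} in Section~\ref{sec-diff}, which ends with the optimality statements. Appendix~\ref{app} contains the elliptic estimates.

\section{Preliminaries}\label{pre}
\subsection{Notations}
Functions are complex-valued, and the inner product $(\cdot,\cdot)$ of $H$ is linear in its first argument. Functions of $x$ alone are regarded as elements of $H$, and $\na$ means $\na_x$. We write $X\lesssim Y$ for $X\le CY$. The spaces $L^2(\Sigma)$ and $L^2(\Sigma_+)$ carry the measure $|n_x\cdot v|e^{-\phi}\dif\sigma\dif\mu$, and $(\cdot,\cdot)_{\Sigma_+}$ is the inner product of the latter. The inner product and norm of $L^2(\p\Om,e^{-\phi}\dif\sigma)$ are $(\cdot,\cdot)_\p$ and $\|\cdot\|_\p$. We set
\begin{gather*}
f^\perp:=f-\la f\ra,\qquad Jf(x,v):=f(x,-v),\qquad\fe:=\tfrac12(f+Jf),\qquad\fo:=\tfrac12(f-Jf),\\
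\TT:=v\cdot\na-\na\phi\cdot\na_v,\qquad N:=-\LL_i,\qquad\Delta_\phi:=\Delta_x-\na\phi\cdot\na .
\end{gather*}
The operator $\TT$ reverses parity in $v$. The operator $N$ is self-adjoint, preserves parity, and satisfies
\begin{align*}
N\la f\ra=0,\qquad(Nf,f)\ge\|f^\perp\|^2,\qquad Nv=v .
\end{align*}
In particular $N\ge1$ on odd functions. Let $X_\pm$ be the mutually dual spaces with norms $\|f\|_\pm:=\|(1+N)^{\pm1/2}f\|$; their pairing is again written $(\cdot,\cdot)$. Thus $X_\pm=H$ if $i=1$, and $\|f\|_+^2=\|f\|^2+\|\na_vf\|^2$ if $i=2$.

The space $C_c^\infty(\overline\Om\times\R^d)$ is dense in $\CC$. By the Gaussian inequality $\||v|f\|\lesssim\|f\|+\|\na_vf\|$, functions in $\CC$ have traces in $L^2(\Sigma)$. For $f,g\in\CC$, integration by parts gives
\begin{gather}
(\TT f,g)+(f,\TT g)=\int_\Sigma f\bar g\,(n_x\cdot v)\,e^{-\phi}\dif\sigma\dif\mu,\label{green}\\
\la v\TT f\ra=\na\la f\ra+\na\cdot Q_f-Q_f\na\phi,\qquad Q_f:=\la(v\otimes v-{\rm I})f\ra .\label{moment}
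\end{gather}
Note that $\|Q_f\|\lesssim\|f^\perp\|$.

Let $\Om_h:=\{x\in\Om:{\rm dist}(x,\p\Om)<h\}$. Let $\eta_h:\Om\to[0,1]$ vanish on $\Om_h$, equal $1$ outside $\Om_{2h}$, and satisfy $|\na\eta_h|\le1/h$. Gluing constant vectors by a partition of unity, we fix a field $\xi\in C_c^\infty(\R^d;\R^d)$ with $\xi\cdot n_x\ge2$ a.e.\ on $\p\Om$.

\subsection{The boundary form and the semigroup}
On $L^2(\Sigma_+)$, the operators
\begin{align*}
\Pi_0:=\DD,\qquad\Pi_1:=\tfrac12(1+J\RR)-\DD,\qquad\Pi_2:=\tfrac12(1-J\RR)
\end{align*}
are orthogonal projections with sum $1$, and they commute with multiplication by functions of $x$. Put $(k_0,k_1,k_2):=(\alpha+\beta,\beta,-\beta)$. The boundary condition in \eqref{kin} says that $Jf=\sum_lk_l\Pi_lf$ on $\Sigma_+$, that is,
\begin{align}\label{bc}
(1+k_l)\Pi_l\fo=(1-k_l)\Pi_l\fe,\qquad l=0,1,2 .
\end{align}
We therefore define
\begin{align*}
b(\psi,\varphi):=2\sum_{l=0}^2(\theta_l\Pi_l\psi,\Pi_l\varphi)_{\Sigma_+},\qquad\theta_l:=\frac{1-k_l}{1+k_l},\qquad0\le\theta_0\le\theta_1\le1\le\theta_2\le\infty,
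\end{align*}
with the convention $\infty\cdot0=0$. We abbreviate $b(\psi):=b(\psi,\psi)$, and likewise for other forms.

Let $W_\sharp$ be the closure in $X_+\times X_-\times L^2(\Sigma_+)^3$ of the set of all
\begin{align*}
\big(\psi,\ \TT\psi,\ \sqrt{\theta_0}\,\Pi_0\psi,\ \sqrt{\theta_1}\,\Pi_1\psi,\ \Pi_2\psi\big),\qquad\psi\in\CC\text{ even in }v .
\end{align*}
We denote an element of $W_\sharp$ by its first component. As in \cite{AtE}, we never need this component to determine the boundary components. Identity \eqref{moment} extends to $W_\sharp$, as an identity in $H^{-1}(\Om)$. Set $W:=\{\psi\in W_\sharp:b(\psi)<\infty\}$ and
\begin{align*}
\EE(\psi,\varphi):=\ep^{-2}(N\psi,\varphi)+(N^{-1}\TT\psi,\TT\varphi)+\ep^{-1}b(\psi,\varphi),\qquad\|\psi\|_W^2:=\|\psi\|^2+\EE(\psi).
\end{align*}
Then $W$ is a Hilbert space containing $H^1(\Om)$, and $\ep^{-2}\|\psi^\perp\|^2+\|\la v\TT\psi\ra\|^2\le\EE(\psi)$. For $u\in H^1(\Om)$ we have $N\TT u=\TT u=v\cdot\na u$, and hence
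\begin{align}\label{Eu}
\EE(u,\varphi)=(\na u,\la v\TT\varphi\ra)+\ep^{-1}b(u,\varphi),\qquad b(u,\varphi)=(\kappa u,\DD\varphi)_\p .
\end{align}
In particular, $\EE(u)$ is the form \eqref{robinform}.

We say that $f\in D(G)$ and $Gf=g\in H$ if $\fe\in W$, $\fo\in X_+$ and
\begin{align}
\ep^{-2}(N\fe,\varphi)-\ep^{-1}(\fo,\TT\varphi)+\ep^{-1}b(\fe,\varphi)&=-(g,\varphi)\quad\text{for all }\varphi\in W,\label{Geven}\\
\ep^{-2}N\fo+\ep^{-1}\TT\fe&=-g_{\rm o}.\label{Godd}
\end{align}
Compactly supported $\varphi$ show that $g=\ep^{-2}\LL_if-\ep^{-1}\TT f$, so $g$ is determined by $f$.

Throughout the paper, $s:=\ep^2z$ for $z\in\mathbb C$. If $\re s>-1$, we can eliminate $\fo$. The equation $(z-G)f=F$ is then equivalent to
\begin{gather}
\fo=(s+N)^{-1}(\ep^2F_{\rm o}-\ep\TT\fe),\label{odd}\\
a_z(\fe,\varphi)=(F,\varphi)+\ep((s+N)^{-1}F_{\rm o},\TT\varphi)\quad\text{for all }\varphi\in W,\label{even}
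\end{gather}
where
\begin{align*}
a_z(\psi,\varphi):=z(\psi,\varphi)+\ep^{-2}(N\psi,\varphi)+((s+N)^{-1}\TT\psi,\TT\varphi)+\ep^{-1}b(\psi,\varphi).
\end{align*}
If $\re s\ge0$, $|s|\le1$ and $\nu\ge1$, then $|s+\nu|\ge\nu$ and $\re\frac1{s+\nu}\ge\frac1{4\nu}$. For such $s$ we therefore have
\begin{align}\label{coercive}
\re a_z(\psi)\ge\re z\,\|\psi\|^2+\tfrac14\EE(\psi),\qquad\|f^\perp\|\le2\ep\,\EE(\fe)^{1/2}+\ep^2\|F^\perp\| .
\end{align}

Call a function, together with its boundary values, \emph{regular} if it is a limit of elements of $\CC$ in the norm $\|f\|_++\|\TT f\|_-+\|f\|_{L^2(\Sigma)}$.

\begin{lemma}\label{gen}
The operator $G$ generates a contraction semigroup $S_\ep$ on $H$, and
\begin{align}\label{dissip}
-\re(Gf,f)=\ep^{-2}(Nf,f)+\ep^{-1}b(\fe).
\end{align}
Its domain contains every regular $f$ that satisfies the boundary condition and $\ep^{-2}\LL_if-\ep^{-1}\TT f\in H$. Moreover, $f_\ep=S_\ep(\cdot)\fin$ solves \eqref{kin} weakly, in the sense that
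\begin{align*}
\frac{\dif}{\dif t}(f_\ep,\varphi)=(f_\ep,\ep^{-2}\LL_i\varphi+\ep^{-1}\TT\varphi)
\end{align*}
for every regular $\varphi$ such that $J\varphi$ satisfies the boundary condition and $\ep^{-2}\LL_i\varphi+\ep^{-1}\TT\varphi\in H$.
\end{lemma}

\begin{proof}
Taking $\varphi=\fe$ in \eqref{Geven} and pairing \eqref{Godd} with $\fo$ gives \eqref{dissip}. By \eqref{coercive} and the Lax-Milgram lemma, $1-G$ is onto. A dissipative operator with this property on a Hilbert space is densely defined, and the Lumer-Phillips theorem applies.

Let $f$ be regular and satisfy \eqref{bc}. Then $b(\fe)=2(\fo,\fe)_{\Sigma_+}<\infty$. For even $\varphi\in\CC$, \eqref{green} gives
\begin{align*}
(\TT\fo,\varphi)+(\fo,\TT\varphi)=2\sum_{l=0}^1(\theta_l\Pi_l\fe,\Pi_l\varphi)_{\Sigma_+}+2(\Pi_2\fo,\Pi_2\varphi)_{\Sigma_+}.
\end{align*}
This extends to $\varphi\in W_\sharp$ by continuity. For $\varphi\in W$ the right side equals $b(\fe,\varphi)$, because $\Pi_2\varphi=0$ where $\beta=1$. The assertion about the domain follows.

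Finally, for $f,g\in D(G)$, equations \eqref{Geven} and \eqref{Godd} give
\begin{align*}
-(Gf,Jg)=\ep^{-2}(Nf,Jg)-\ep^{-1}(\fo,\TT g_{\rm e})-\ep^{-1}(\TT\fe,g_{\rm o})+\ep^{-1}b(\fe,g_{\rm e}).
\end{align*}
This expression is Hermitian in $(f,g)$, so $(Gf,Jg)=(f,JGg)$. Taking $g=J\varphi$ yields the weak formulation for $\fin\in D(G)$, and then for all $\fin$ by density.
\end{proof}

\subsection{Boundary estimates}
The average $\la\psi\ra$ of an element of $W$ need not lie in $H^1(\Om)$. The next lemma replaces it by a function whose Robin energy is controlled.

\begin{lemma}\label{macro}
Every $\psi\in W$ can be written as $\psi=p+w$ with $p\in H^1(\Om)$ and
\begin{gather}
\|w\|\lesssim\|\psi^\perp\|,\qquad\|\na p\|\lesssim\|\la v\TT\psi\ra\|+\|\psi^\perp\|,\label{macro1}\\
\ep^{-2}\|w\|^2+\EE(p)+\EE(w)\lesssim\EE(\psi).\label{macro2}
\end{gather}
If $\Om$ is of class $C^{1,1}$, then in addition
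\begin{align}\label{macro3}
|b(u,w)|\lesssim\sqrt\ep\,\|\kappa u\|_\p\,\EE(\psi)^{1/2}\quad\text{for all }u\in H^1(\Om).
\end{align}
\end{lemma}

\begin{proof}
We use the following case of a theorem of Costabel and McIntosh \cite[Theorem~4.6]{CM}. On a bounded Lipschitz domain there are a linear operator $\mathcal P$, bounded from $H^k(\Om)^d$ to $H^{k+1}(\Om)$ for both $k=-1$ and $k=0$, and a bounded operator $\mathcal K:L^2(\Om)\to H^1(\Om)$, such that
\begin{align*}
q=\mathcal P\na q+\mathcal Kq\quad\text{for all }q\in L^2(\Om).
\end{align*}
We also use Ne\v cas' inequality $\|q\|\lesssim\|\na q\|_{H^{-1}(\Om)}$ for $q$ of mean zero, which follows from this identity by compactness.

Write $\la\psi\ra=q+q_0$, where $q_0$ is constant and $q$ has mean zero. By \eqref{moment}, $\na q=U-\na\cdot Q_\psi$ with $U:=\la v\TT\psi\ra+Q_\psi\na\phi$. Define
\begin{align*}
p:=\la\psi\ra+\mathcal P(\na\cdot Q_\psi)=q_0+\mathcal PU+\mathcal Kq .
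\end{align*}
The first expression gives the bound for $w=\psi-p$ in \eqref{macro1}, and the second gives the bound for $\na p$. The map $\psi\mapsto p$ is continuous from $W_\sharp$ to $H^1(\Om)$. Since $Nw=N\psi$, we also obtain $\|w\|_+\lesssim\ep\,\EE(\psi)^{1/2}$ and $\|\TT w\|_-\lesssim\EE(\psi)^{1/2}$. Hence
\begin{align}\label{Iw}
I(w):=\|w\|_+\big(\|w\|+\|\TT w\|_-\big)\lesssim\ep\,\EE(\psi).
\end{align}

Suppose now that $\psi\in\CC$ is even, and let $\chi$ be a real function with $|\chi|+(1+|v|)|\na\chi|+|\na_v\chi|\lesssim1$. Multiplication by $\chi$ is bounded on $X_+$, so \eqref{green} gives
\begin{align}\label{trace}
\int_\Sigma\chi|w|^2(n_x\cdot v)\,e^{-\phi}\dif\sigma\dif\mu=((\TT\chi)w,w)+2\re(\TT w,\chi w)\lesssim I(w).
\end{align}
Take $\chi=(1-|v-\xi(x)|)_+$. Then $\la\chi\ra\gtrsim1$, and $n_x\cdot v\ge1$ on the support of $\chi$ in $\Sigma$. As $p=\psi-w$ does not depend on $v$, and $\kappa\le\theta_0\le1$,
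\begin{align*}
\|\sqrt\kappa\,p\|_\p^2\lesssim(\kappa\chi p,p)_{\Sigma_+}\lesssim(\theta_0\psi,\psi)_{\Sigma_+}+I(w).
\end{align*}
The outer terms are continuous on $W_\sharp$, so the inequality between them holds on $W$. There $(\theta_0\psi,\psi)_{\Sigma_+}\le b(\psi)\le\ep\,\EE(\psi)$. Together with \eqref{macro1} and \eqref{Iw}, this proves \eqref{macro2}.

If $\Om$ is $C^{1,1}$, extend $n_x$ to a Lipschitz field and take $\chi=(n_x\cdot v)/(1+|v|^2)$ in \eqref{trace}. The Cauchy-Schwarz inequality in $v$ gives $\|\DD w\|_\p^2\lesssim I(w)$, so $|b(u,w)|\lesssim\|\kappa u\|_\p I(w)^{1/2}$. This extends to $W_\sharp$, and \eqref{macro3} follows from \eqref{Iw}.
\end{proof}

\subsection{Resolvent estimates}
Write $R(z):=(z-G)^{-1}$. The range $|s|\le1$ will be treated with \eqref{coercive}. In the remaining range the resolvent is small.

\begin{lemma}\label{high}
If $\re z>0$ and $|z|\ge\ep^{-2}$, then $\|R(z)\|\lesssim\ep^2$.
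\end{lemma}

\begin{proof}
Let $f=R(z)F$, $X:=\ep^2\|F\|$, $Y:=\|f\|$ and $Z:=\sqrt{XY}$. We may assume $X\le Y$, so that $X\le Z\le Y$. By \eqref{dissip},
\begin{align*}
\|f^\perp\|^2+\ep\,b(\fe)\le Z^2 .
\end{align*}
Decompose $\fe=p+w$ by Lemma~\ref{macro}. From \eqref{odd} we have $\ep\la v\TT\fe\ra=\ep^2\la vF\ra-(1+s)\la vf\ra$. Therefore \eqref{macro1} and the trace inequality $\ep\|p\|_\p^2\lesssim\|p\|^2+\ep^2\|\na p\|^2$ give
\begin{align*}
\|f-p\|\lesssim Z,\qquad\|p\|\lesssim Y,\qquad\ep\|\na p\|\lesssim|s|Z,\qquad(\ep\,b(p))^{1/2}\lesssim Y+|s|Z .
\end{align*}
Taking $\varphi=p$ in \eqref{Geven}, we find
\begin{align*}
|s|\,|(f,p)|=\big|\ep^2(F,p)+\ep(\la vf\ra,\na p)-\ep\,b(\fe,p)\big|\lesssim ZY+|s|Z^2 .
\end{align*}
Since $|s|\ge1$, it follows that $Y^2\le|(f,p)|+Y\|f-p\|\lesssim ZY$. This means $Y\lesssim X$.
\end{proof}

For a nonnegative self-adjoint operator $A$ in $L^2(\Om,e^{-\phi}\dif x)$, set
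\begin{align*}
P(t)F:=e^{-tA}\la F\ra,\qquad R_A(z)F:=(z+A)^{-1}\la F\ra,\qquad E(z):=R(z)-R_A(z).
\end{align*}
We have $\|R_A(z)\|\le1/|z|$ for $\re z>0$. Since $S_\ep$ is a contraction semigroup, Plancherel's theorem gives, for $a>0$,
\begin{align}\label{planch}
\int_{\re z=a}\|R(z)F\|^2\,|\mathrm dz|\le\frac\pi a\|F\|^2,\qquad\int_{\re z=a}\frac{|\mathrm dz|}{|z|^2}=\frac\pi a .
\end{align}
The first bound also holds for $R(z)^*$. Hence, for $k=1,2$ and $F,g\in H$, the Laplace inversion formula
\begin{align}\label{inversion}
\frac{t^k}{k!}\big((S_\ep(t)-P(t))F,g\big)=\frac1{2\pi}\int_{\re z=1/t}e^{zt}\big((R(z)^{k+1}-R_A(z)^{k+1})F,g\big)\,|\mathrm dz|
\end{align}
holds with an absolutely convergent integral.

\begin{lemma}\label{transfer}
For $t>0$,
\begin{align*}
\|S_\ep(t)-P(t)\|\le\frac{3e}t\sup_{\re z=1/t}\|E(z)\| .
\end{align*}
The same holds with $P$ and $R_A$ replaced by $0$, on $H$ or on any closed invariant subspace of $S_\ep$.
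\end{lemma}

\begin{proof}
Use \eqref{inversion} with $k=2$ and the identity $R^3-R_A^3=RER+ER_AR+R_A^2E$. By \eqref{planch} and the Cauchy-Schwarz inequality, each of the three terms contributes at most $e\pi t\,\|F\|\|g\|\sup\|E\|$ to the integral.
\end{proof}

\section{Long-time asymptotics}\label{sec-long}
The upper bounds come from Lemma~\ref{macro}, and the lower bounds from the inclusion $H^1(\Om)\subset W$.

\begin{proof}[Proof of Theorem~\ref{longtime}]
We begin with the eigenvalue itself.

\step{Step 1. Size of $\Lambda_\ep$.}
A fixed test function in $C_c^\infty(\Om)$ shows that $\Lambda_\ep\le\Lambda_0\lesssim1$. Let $u\in H^1(\Om)$ have mean $u_\Om$. The trace and Poincar\'e inequalities give
\begin{align*}
|u_\Om|^2\int_{\p\Om}\kappa\dif\sigma\lesssim\|\sqrt\kappa\,u\|_\p^2+\|u-u_\Om\|_\p^2\lesssim\EE(u),\qquad\|u-u_\Om\|^2\lesssim\EE(u).
\end{align*}
Thus $\Lambda_\ep\gtrsim\int_{\p\Om}\kappa\dif\sigma$, which is the second part of \eqref{decay}.

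\step{Step 2. Decay.}
We may assume $\Lambda_\ep>0$. For $\psi=p+w\in W$, \eqref{macro2} yields
\begin{align}\label{poincare}
\|\psi\|^2\le2\Lambda_\ep^{-1}\EE(p)+2\|w\|^2\lesssim\Lambda_\ep^{-1}\EE(\psi).
\end{align}
Let $\re z>0$, $|s|\le1$ and $f=R(z)F$. By \eqref{even}, \eqref{coercive} and \eqref{poincare},
\begin{align*}
\tfrac14\EE(\fe)\le\|F\|\big(\|\fe\|+\ep\,\EE(\fe)^{1/2}\big)\lesssim\Lambda_\ep^{-1/2}\|F\|\,\EE(\fe)^{1/2}.
\end{align*}
Using \eqref{poincare} and \eqref{coercive} once more, we get $\|f\|\lesssim\|F\|/\Lambda_\ep$. In view of Lemma~\ref{high}, $\|R(z)\|\lesssim1/\Lambda_\ep$ on the whole right half-plane. Lemma~\ref{transfer} then gives $\|S_\ep(C/\Lambda_\ep)\|\le1/2$, and iteration proves \eqref{decay}.

If $\alpha+\beta=1$, constants are stationary. The choice $\varphi=1$ in \eqref{Geven} shows that the subspace $\{(f,1)=0\}$ is invariant. For $\psi\in W$ in this subspace, $\|\psi\|\le\|\psi-p_\Om\|\lesssim\|w\|+\|\na p\|$, so \eqref{poincare} holds with $1$ in place of $\Lambda_\ep$. The same argument then gives the decay of $f_\ep-M_0$.

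\step{Step 3. Comparison of resolvents.}
Let $z>0$, $F=F(x)$, $f=R(z)F$ and $u=(z+A_\ep)^{-1}F$. The form $a_z$ is Hermitian and nonnegative, and $a_z(u)\le z\|u\|^2+\EE(u)=(F,u)$. Hence, by \eqref{even},
\begin{align}\label{compare}
0\le a_z(\fe-u)\le(F,R(z)F)-(F,(z+A_\ep)^{-1}F).
\end{align}
In particular $\int_0^\infty\|S_\ep(t)\|\dif t\ge\|R(z)\|\ge(z+\Lambda_\ep)^{-1}$, and we let $z\to0$.

\step{Step 4. A real point of the spectrum.}
Suppose $4\ep^2\Lambda_\ep\le1$, and let $\lambda$ be the smaller root of $\lambda(1-\ep^2\lambda)=\Lambda_\ep$. Then $\ep^2\lambda\le1/2$. Therefore $\lambda\le2\Lambda_\ep$, and $\lambda=\Lambda_\ep+\ep^2\lambda^2\le(1+4\ep^2\Lambda_\ep)\Lambda_\ep$. For $z\in[-\lambda,0]$ the form $a_z$ is Hermitian, and we put
\begin{align*}
\nu(z):=\inf\{a_z(\psi):\psi\in W,\ \|\psi\|=1\}.
\end{align*}
On odd functions, $(s'+N)^{-1}\le(1+2|s-s'|)(s+N)^{-1}$ for $s,s'\in[-\frac12,0]$. It follows that $\nu(z)-z$ is continuous. Clearly $\nu(0)\ge0$, while the ground state of $A_\ep$ gives $\nu(-\lambda)\le-\lambda+\Lambda_\ep/(1-\ep^2\lambda)=0$. Thus $\nu(z_0)=0$ for some $z_0\in[-\lambda,0]$, and $a_{z_0}$ is nonnegative.

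Suppose that $z_0$ is in the resolvent set of $G$. Take $\psi\in W$ with $\|\psi\|=1$ and let $f=R(z_0)\psi$. By \eqref{even} and the Cauchy-Schwarz inequality for $a_{z_0}$,
\begin{align*}
1=|a_{z_0}(\fe,\psi)|^2\le a_{z_0}(\fe)\,a_{z_0}(\psi)=(\psi,\fe)\,a_{z_0}(\psi)\le\|R(z_0)\|\,a_{z_0}(\psi).
\end{align*}
This contradicts $\nu(z_0)=0$. So $z_0$ lies in the spectrum of $G$, and the spectral inclusion theorem gives $\|S_\ep(t)\|\ge e^{z_0t}\ge e^{-\lambda t}$. This proves \eqref{lower}.
\end{proof}

\section{Diffusion asymptotics}\label{sec-diff}
We treat four cases together:
\begin{itemize}
\item[(N)] $\alpha+\beta=1$ and $A=A_0$;
\item[(D)] $\alpha+\beta\le\delta<1$ and $A=A_0$;
\item[(R)] $\Om$ is $C^{1,1}$, $\sup\kappa\le K(\ep+\inf\kappa)$ and $A=A_\ep$;
\item[(G)] $\alpha,\beta$ are arbitrary and $A=A_0$.
\end{itemize}
Constants may depend on $\delta$ in case (D) and on $K$ in case (R). Let $V\subset W$ be the form domain of $A$ and let $B:=1+A$, so that $\|u\|_W=\|B^{1/2}u\|$ on $V$. For $\re z\ge1$, the spectral theorem gives
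\begin{align}\label{spectral}
\|BR_A(z)F\|\le\|F\|,\quad\|R_A(z)F\|_W\le\frac{\|F\|}{|z|^{1/2}},\quad\int_{\re z=1}\|R_A(z)F\|_W^2\,|\mathrm dz|\le\pi\|F\|^2 .
\end{align}

\subsection{The consistency error}
For $u\in D(A)$ and $\varphi\in W$, define
\begin{align*}
\ell_u(\varphi):=-(\Delta_\phi u,\varphi)-\EE(u,\varphi),\qquad r(u):=\sup_{\|\varphi\|_W\le1}|\ell_u(\varphi)| .
\end{align*}
Then $r$ is a seminorm, and $\ell_u$ vanishes on $V$ by the definition of $A$.

\begin{lemma}\label{consistency}
Let $u\in D(A)$. In cases {\rm(N)}, {\rm(D)} and {\rm(R)},
\begin{align}\label{cons1}
r(u)\lesssim\ep^{1/2}\lambda^{-1/4}\|(\lambda+A)u\|\quad\text{for }1\le\lambda\le\ep^{-2}.
\end{align}
In case {\rm(G)}, $r(u)\lesssim(\ep+\omega_\ep)^{1/2}\|Bu\|$.
\end{lemma}

\begin{proof}
We use the weak normal derivative $\p_nu$ and the quantity $M(u)=\|\na u\|(\|\na u\|+\|\Delta_\phi u\|)$ from Appendix~\ref{app}. Let $\|\varphi\|_W\le1$, and write $\varphi=p+w$ as in Lemma~\ref{macro}.

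\step{Step 1. Reduction to boundary terms.}
Suppose that $\p_nu\in L^2(\p\Om)$. By \eqref{Eu},
\begin{align*}
-\ell_u(\varphi)=(\p_nu+\ep^{-1}\kappa u,p)_\p+\ep^{-1}b(u,w)+(\Delta_\phi u,w)+(\na u,\la v\TT w\ra).
\end{align*}
Put $\Theta^2:=\ep^2\|\Delta_\phi u\|^2+\ep M(u)+\ep\|\p_nu\|_\p^2$ and $U:=\eta_\ep\na u$. The field $U$ has compact support, so its gradient is controlled in $L^2$ by its divergence and its curl. Lemma~\ref{elliptic} therefore gives
\begin{align*}
\|\na u-U\|+\ep\|U\|_{H^1(\Om)}\lesssim\|\na u\|_{L^2(\Om_{2\ep})}+\ep\|\Delta_\phi u\|+\ep\|\na u\|\lesssim\Theta .
\end{align*}
By \eqref{moment}, $|(U,\la v\TT w\ra)|\lesssim\|U\|_{H^1(\Om)}\|w\|$. By \eqref{macro2}, $\|w\|\lesssim\ep$ and $\|\la v\TT w\ra\|\lesssim1$. Altogether,
\begin{align}\label{reduction}
|\ell_u(\varphi)|\lesssim\Theta+|(\p_nu+\ep^{-1}\kappa u,p)_\p|+\ep^{-1}|b(u,w)| .
\end{align}

\step{Step 2. Cases {\rm(N)}, {\rm(D)} and {\rm(R)}.}
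Normalize $g:=(\lambda+A)u$ so that $\|g\|=1$. Then $\|\Delta_\phi u\|\le1$, $\|u\|_W\le\lambda^{-1/2}$ and $M(u)\le2\lambda^{-1/2}$. Since $\ep\le\lambda^{-1/2}$, we have $\Theta\lesssim\sqrt\ep\,(\lambda^{-1/4}+\|\p_nu\|_\p)$.

In case (N), $\kappa=0$ and $\p_nu=0$, so \eqref{reduction} gives \eqref{cons1}.

In case (D), $u\in H^1_0(\Om)$. Hence $b(u,w)=0$, and $\|\p_nu\|_\p\lesssim\lambda^{-1/4}$ by Lemma~\ref{elliptic}. Since $\kappa$ is bounded below, $\|p\|_\p^2\lesssim\ep\,\EE(p)\lesssim\ep$. Again \eqref{cons1} follows.

In case (R), $\p_nu=-\ep^{-1}\kappa u$, and \eqref{macro3} gives $\ep^{-1}|b(u,w)|\lesssim\sqrt\ep\,\|\p_nu\|_\p$. It remains to bound $\p_nu$. Let $u_D\in H^1_0(\Om)$ solve $(\lambda-\Delta_\phi)u_D=g$. Then
\begin{align*}
0\le\lambda\|u-u_D\|^2+\|\na(u-u_D)\|^2=-(\ep^{-1}\kappa u+\p_nu_D,u)_\p .
\end{align*}
Thus $\ep^{-1}(\inf\kappa)\|u\|_\p\le\|\p_nu_D\|_\p\lesssim\lambda^{-1/4}$. Also $\|u\|_\p\lesssim\|u\|_W\le\lambda^{-1/2}$. Consequently
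\begin{align*}
\|\p_nu\|_\p\le K(1+\ep^{-1}\inf\kappa)\|u\|_\p\lesssim\lambda^{-1/4}.
\end{align*}

\step{Step 3. Case {\rm(G)}.}
Normalize $g:=Bu$ so that $\|g\|=1$, and let $\tilde u:=(1+A_\ep)^{-1}g$. Then $u$ is the $W$-orthogonal projection of $\tilde u$ onto $V_0$, and $\kappa u=0$ on $\p\Om$. Since $\kappa\le1$,
\begin{align*}
\ep\|\p_n\tilde u\|_\p^2\le\ep^{-1}b(\tilde u)\le\|\tilde u-u\|_W^2=(g,\tilde u-u)\le\omega_\ep .
\end{align*}
We apply \eqref{reduction} to $\tilde u$. The middle term vanishes, $\Theta^2\lesssim\ep+\omega_\ep$, and
\begin{align*}
\ep^{-1}|b(\tilde u,w)|\le(\ep^{-1}b(\tilde u))^{1/2}\EE(w)^{1/2}\lesssim\omega_\ep^{1/2}.
\end{align*}
Finally, $\ell_u(\varphi)-\ell_{\tilde u}(\varphi)=(\tilde u-u,\varphi)_W$ has modulus at most $\omega_\ep^{1/2}$.
\end{proof}

\subsection{Duality}
The consistency error enters the $L^2$ error quadratically.

\begin{proposition}\label{duality}
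Let $F\in H$, and define $F^\flat\in L^2(\Om)$ by $(F^\flat,B^{1/2}\zeta)=(\la vF\ra,\na\zeta)$ for all $\zeta\in V$, so that $\|F^\flat\|\le\|F^\perp\|$. Let $\re z\ge1$, $|s|\le1$, $u:=R_A(z)F$ and $r_z:=\sup_{\|g\|\le1}r(R_A(\bar z)g)$. Then
\begin{align*}
\|E(z)F\|\lesssim\ep\|R_A(z)F^\flat\|_W+\ep\|u\|_W+(\ep+r_z)\big(r(u)+\ep\|F^\perp\|+|s|\,\|u\|_W\big).
\end{align*}
\end{proposition}

\begin{proof}
Let $f:=R(z)F$ and $y:=\fe-u$, so that $E(z)F=f^\perp+\la y\ra$. If one of $\psi,\varphi\in W$ belongs to $H^1(\Om)$, then
\begin{align}\label{az}
a_z(\psi,\varphi)=z(\psi,\varphi)+\EE(\psi,\varphi)-\frac s{1+s}(\TT\psi,\TT\varphi).
\end{align}
We take $\psi=u$, use $zu-\Delta_\phi u=\la F\ra$, and subtract from \eqref{even}. This gives
\begin{align}\label{erroreq}
a_z(y,\varphi)=\ell_u(\varphi)+(F^\perp,\varphi^\perp)+\big((s+N)^{-1}(\ep F_{\rm o}+s\TT u),\TT\varphi\big).
\end{align}
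With $\varphi=y$, \eqref{coercive} yields
\begin{align}\label{energy}
\|y\|_W\lesssim r(u)+\ep\|F^\perp\|+|s|\,\|u\|_W .
\end{align}

Next let $u^*:=(\bar z+A)^{-1}\la y\ra$. By the definition of $\ell_{u^*}$,
\begin{align*}
\|\la y\ra\|^2=z(y,u^*)+\EE(y,u^*)+\overline{\ell_{u^*}(y)} .
\end{align*}
We rewrite the first two terms using \eqref{az} and \eqref{erroreq} with $\varphi=u^*$. Since $\ell_u(u^*)=0$, the result is
\begin{align*}
\|\la y\ra\|^2=\frac\ep{1+s}(\la vF\ra,\na u^*)+\frac s{1+s}(\la v\TT\fe\ra,\na u^*)+\overline{\ell_{u^*}(y)} .
\end{align*}
Here $(\la vF\ra,\na u^*)=(B^{1/2}R_A(z)F^\flat,\la y\ra)$. By \eqref{spectral}, $|s|\,\|\na u^*\|\le|s|\,|z|^{-1/2}\|\la y\ra\|\le\ep\|\la y\ra\|$. Therefore
\begin{align*}
\|\la y\ra\|\le\ep\|R_A(z)F^\flat\|_W+\ep\|\fe\|_W+r_z\|y\|_W .
\end{align*}
To conclude, we add the bound for $f^\perp$ in \eqref{coercive}, and use $\|\fe\|_W\le\|u\|_W+\|y\|_W$ and \eqref{energy}.
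\end{proof}

\begin{proof}[Proof of Theorems~\ref{sharp} and~\ref{general}]
Throughout, $\re z\ge1$. By Lemma~\ref{high},
\begin{align}\label{Ehigh}
\|E(z)\|\lesssim\ep^2\quad\text{for }|z|\ge\ep^{-2}.
\end{align}

\step{Step 1. The resolvent error in cases {\rm(N)}, {\rm(D)} and {\rm(R)}.}
Let $k_*$ be the integer with $2^{k_*}\le\ep^{-2}<2^{k_*+1}$. Write $\la F\ra=\sum_{k=0}^{k_*}F_k$, where $F_k$ is the spectral component for $B$ in $[2^k,2^{k+1})$ if $k<k_*$, and in $[2^{k_*},\infty)$ if $k=k_*$. Suppose that $|z|\le\ep^{-2}$ and $2^j\le|z|<2^{j+1}$, so that $0\le j\le k_*$. Then
\begin{align*}
\|(2^k+A)R_A(z)F_k\|\le4\min\{1,2^{k-j}\}\|F_k\| .
\end{align*}
Applying \eqref{cons1} with $\lambda=2^k$ to each piece, we get
\begin{align*}
r(R_A(z)F)\lesssim\ep^{1/2}|z|^{-1/4}\gamma_j(F),\qquad\gamma_j(F):=\sum_k\min\{2^{(j-k)/4},2^{3(k-j)/4}\}\|F_k\| .
\end{align*}
Young's inequality for sequences, and the bound $\|F_k\|\le2^{-k/2}\|F\|_W$ for $F\in V$, give
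\begin{align}\label{gamma}
\sum_j\gamma_j(F)^2\lesssim\|F\|^2,\qquad\gamma_j(F)\lesssim2^{-j/2}\|F\|_W\quad\text{if }F\in V .
\end{align}
In particular $\ep+r_z\lesssim\ep^{1/2}|z|^{-1/4}=\ep|s|^{-1/4}$. For $|z|\le\ep^{-2}$, Proposition~\ref{duality} now yields
\begin{align}\label{master}
\|E(z)F\|\lesssim\ep\Big(\|R_A(z)F^\flat\|_W+\|R_A(z)F\|_W+\frac{\gamma_j(F)+|s|^{1/4}\|F^\perp\|}{|z|^{1/2}}\Big).
\end{align}

\step{Step 2. Pointwise bounds in time.}
In cases (N), (D) and (R), the estimates \eqref{spectral} and \eqref{Ehigh}--\eqref{master} give $\|E(z)\|\lesssim\ep|z|^{-1/2}+\ep^2$. By Lemma~\ref{transfer} and contractivity,
\begin{align*}
\|S_\ep(t)-P(t)\|\lesssim\min\Big\{1,\frac\ep{\sqrt t}+\frac{\ep^2}t\Big\}\lesssim\frac\ep{\sqrt t}\quad\text{for }0<t\le1 .
\end{align*}
In case (G), Lemma~\ref{consistency} and \eqref{spectral} give $r(R_A(z)F)\lesssim(\ep+\omega_\ep)^{1/2}\|F\|$. Moreover $|s|\,\|R_A(z)F\|_W\le\ep\|F\|$ for $|s|\le1$. By Proposition~\ref{duality} and \eqref{Ehigh},
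\begin{align}\label{EG}
\|E(z)\|\lesssim\ep+\omega_\ep,
\end{align}
and so $\|S_\ep(t)-P(t)\|\lesssim(\ep+\omega_\ep)/t$ for $0<t\le1$.

For $t\ge1$, write $t=n\tau$ with $n$ an integer and $\tau\in[\frac12,1]$. Then
\begin{align*}
S_\ep(t)-P(t)=\sum_{k=0}^{n-1}S_\ep(\tau)^k\big(S_\ep(\tau)-P(\tau)\big)P(\tau)^{n-1-k}.
\end{align*}
By \eqref{decay} and $\|P(\tau)\|\le e^{-\Lambda_\ep\tau}$, the norm of this sum is at most $Cte^{-c\Lambda_\ep t}\|S_\ep(\tau)-P(\tau)\|$. This proves \eqref{gen1} and \eqref{gen3}. It also proves \eqref{sharp1} in case (D), where $\Lambda_\ep\gtrsim1$. In case (N), both $S_\ep$ and $P$ fix the constants and decay like $e^{-ct}$ on their orthogonal complement, which is invariant. The same identity on that subspace gives \eqref{sharp1}.

\step{Step 3. The $L^2$ bound in time.}
In view of \eqref{sharp1} for $t\ge1$ and Plancherel's theorem, \eqref{sharp2} follows from
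\begin{align*}
\int_{\re z=1}\|E(z)F\|^2\,|\mathrm dz|\lesssim\ep^2\|F\|^2 .
\end{align*}
For $|z|\le\ep^{-2}$ we use \eqref{master}. Its first two terms are handled by \eqref{spectral}. For the last one, the integral of $|z|^{-1}$ over each set $\{2^j\le|z|<2^{j+1}\}$ is at most $4$. We then sum over $j\le k_*$, using \eqref{gamma} and $\sum_{j\le k_*}(\ep^22^j)^{1/2}\lesssim1$.

For $|z|\ge\ep^{-2}$, the resolvent identity and Lemma~\ref{high} give $\|R(z)F\|\lesssim\|R(z+\ep^{-2})F\|$. Also $\|R_A(z)\|\le2|z+\ep^{-2}|^{-1}$. The required bound follows from \eqref{planch} with $a=1+\ep^{-2}$.

\step{Step 4. Well-prepared data.}
Consider case (N) or (D), and let $F\in V_0$. We claim that
\begin{align}\label{Eprep}
\|E(z)F\|\lesssim\ep|z|^{-1}\|F\|_W .
\end{align}
For $|z|\le\ep^{-2}$ this follows from \eqref{master} and \eqref{gamma}, because $F^\flat=F^\perp=0$ and $\|R_A(z)F\|_W\le\|F\|_W/|z|$. For $|z|\ge\ep^{-2}$, observe that $F$ satisfies the kinetic boundary condition. By Lemma~\ref{gen}, $GF=-\ep^{-1}v\cdot\na F$, and so
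\begin{align*}
zE(z)F=-\ep^{-1}R(z)(v\cdot\na F)+AR_A(z)F .
\end{align*}
Both terms are $O(\ep\|F\|_W)$, by Lemma~\ref{high} and by \eqref{spectral} applied to $B^{1/2}F$. This proves \eqref{Eprep}.

For $t\le1$ we use \eqref{inversion} with $k=1$ and the identity $R^2-R_A^2=RE+ER_A$. Applying \eqref{Eprep} to $F$ and to $R_A(z)F$, and then \eqref{planch}, we obtain
\begin{align*}
t\,\big|((S_\ep(t)-P(t))F,g)\big|\lesssim\ep\|F\|_W\int_{\re z=1/t}\Big(\frac{\|R(z)^*g\|}{|z|}+\frac{\|g\|}{|z|^2}\Big)|\mathrm dz|\lesssim\ep t\,\|F\|_W\|g\| .
\end{align*}
On $V_0$ we have $\|F\|_W\lesssim\|F\|_{H^1(\Om)}$. Together with \eqref{sharp1} for $t\ge1$, this is \eqref{sharp3}.

\step{Step 5. The initial layer.}
Under the hypotheses of \eqref{sharp4}, Step 4 applies to $\rin$, and $g:=\fin^\perp\in\CC$ vanishes on $\Sigma$. As in \cite{Zhu}, let $\psi(t):=e^{-tN/\ep^2}g$, so that $\|\psi(t)\|\le e^{-t/\ep^2}\|g\|$. For $t>0$, $\psi(t)$ belongs to $\CC\cap D(N)$ and vanishes on $\Sigma$. Hence $\psi(t)\in D(G)$ and $\p_t\psi-G\psi=\ep^{-1}\TT\psi$. Duhamel's formula gives
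\begin{align*}
\|S_\ep(t)g-\psi(t)\|\le\ep\int_0^\infty\|\TT e^{-\tau N}g\|\dif\tau .
\end{align*}
If $i=1$, the integrand equals $e^{-\tau}\|\TT g\|$. If $i=2$, it is bounded by a constant times
\begin{align*}
\|e^{-\tau N}g\|_++\|e^{-\tau N}\na g\|_+\lesssim(1+\tau^{-1/2})e^{-\tau}(\|g\|+\|\na g\|).
\end{align*}
This proves \eqref{sharp4}. If $i=2$ or $\phi$ is constant, the bound does not involve $\na_vg$, and that regularity is removed by truncating and mollifying $g$ in $v$.

\step{Step 6. The remaining assertions of Theorem~\ref{general}.}
The supremum in \eqref{gen2} equals $\|E(1)\|$, so the upper bound is \eqref{EG}. The operator $(1+A_\ep)^{-1}-(1+A_0)^{-1}$ is nonnegative, by Step 3 of the proof of Lemma~\ref{consistency}. Hence \eqref{compare} gives $\|E(1)\|\ge\omega_\ep$. Next fix a real nonzero $\zeta\in C_c^\infty(\Om)$, and let $F:=(1+A_0)\zeta$ and $f:=R(1)F$. Taking $\varphi=\zeta$ in \eqref{Geven}, we find
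\begin{align*}
\|\na\zeta\|^2=(f-\zeta,\ \zeta-\ep^{-1}v\cdot\na\zeta).
\end{align*}
Since $f-\zeta=E(1)F$, it follows that $\|E(1)\|\gtrsim\ep$. This completes the proof of \eqref{gen2}.

Finally, let $\ep_k\to0$ and $g_k\rightharpoonup g$ with $\|g_k\|\le1$. The functions $u_k:=(1+A_{\ep_k})^{-1}g_k$ are bounded in $H^1(\Om)$, and $\|\sqrt\kappa\,u_k\|_\p^2\le\ep_k$. Every weak limit point therefore lies in $V_0$, and testing with $V_0$ identifies it as $(1+A_0)^{-1}g$. By Rellich's theorem, $u_k-(1+A_0)^{-1}g_k\to0$ in $L^2(\Om)$. Hence $\omega_\ep\to0$.
\end{proof}

\subsection{Optimality}
In this subsection $\alpha,\beta$ do not depend on $\ep$, and $A=A_0$.

\begin{proposition}\label{optimal}
{\rm(a)} If $\rho$ is not stationary and $0<t_1<t_2$, then
\begin{align*}
\liminf_{\ep\to0}\frac1\ep\int_{t_1}^{t_2}\|f_\ep-\rho\|\dif t>0 .
\end{align*}
If $\fin$ is a normalized eigenfunction of $A_0$ with eigenvalue $a>0$, then
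\begin{align*}
\liminf_{\ep\to0}\frac1\ep\sup_{1/a\le t\le2/a}\|f_\ep(t)-\rho(t)\|\ge(e^{-1}-e^{-2})\sqrt a .
\end{align*}

{\rm(b)} Let $d\ge2$, let $\Om$ be the unit ball, and let $\phi=0$ and $\beta=0$. Let $\vartheta:(0,1]\to(0,1]$ satisfy $\vartheta(\ep)\to0$ as $\ep\to0$. There is $\alpha\in C^\infty(\p\Om;[0,1])$, equal to $1$ at just one point, such that for every $t>0$,
\begin{align*}
\|S_\ep(t)-P(t)\|/\vartheta(\ep)\to\infty\quad\text{as }\ep\to0 .
\end{align*}
\end{proposition}

\begin{proof}
(a) For $\zeta\in V_0$, Lemma~\ref{gen} gives $\frac{\dif}{\dif t}(f_\ep,\zeta)=\ep^{-1}(f_\ep-\rho,v\cdot\na\zeta)$. We integrate in time and use $f_\ep(t)\to\rho(t)$, which holds by Theorem~\ref{general}. This gives
\begin{align*}
|(\rho(t_2)-\rho(t_1),\zeta)|\le\|\na\zeta\|\liminf_{\ep\to0}\frac1\ep\int_{t_1}^{t_2}\|f_\ep-\rho\|\dif t .
\end{align*}
Take $\zeta=\rho(t_2)-\rho(t_1)$ for the first claim, and $\zeta=\fin$, $t_1=1/a$, $t_2=2/a$ for the second.

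(b) Fix $x_0\in\p\Om$ and put $\varrho(\ep):=\max\{\vartheta(\ep),\ep\}^{1/(2d)}$. Since $\varrho(\ep)\to0$, the function $h\mapsto\inf\{\ep:\varrho(\ep)>h\}$ is positive and nondecreasing for $h>0$. We can therefore choose a smooth $\alpha$ such that $\kappa>0$ except at $x_0$, and $\kappa\le\ep$ on $\p\Om\cap B_{\varrho(\ep)}(x_0)$ for every $\ep$.

Then $A_0$ is the Dirichlet Laplacian. Its positive normalized ground state $u_0$ has a constant negative normal derivative. For $\zeta:=\tau(\varrho(\ep)-|x-x_0|)_+$ with $\tau\in(0,1)$,
\begin{align*}
\EE(u_0+\zeta)-\Lambda_0\|u_0+\zeta\|^2\le2(\p_nu_0,\zeta)_\p+\EE(\zeta)\le(-c\tau+C\tau^2)\varrho(\ep)^d .
\end{align*}
Fixing $\tau$ small gives $\Lambda_0-\Lambda_\ep\gtrsim\varrho(\ep)^d$. By \eqref{lower}, for small $\ep$,
\begin{align*}
\|S_\ep(t)-P(t)\|\ge e^{-(\Lambda_\ep+4\ep^2\Lambda_0^2)t}-e^{-\Lambda_0t}\ge te^{-\Lambda_0t}\big(c\varrho(\ep)^d-4\ep^2\Lambda_0^2\big).
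\end{align*}
Since $\varrho(\ep)^d=\max\{\vartheta(\ep),\ep\}^{1/2}$, the claim follows.
\end{proof}

\appendix
\section{Elliptic estimates in Lipschitz domains}\label{app}
Let $u\in H^1(\Om)$ with $\Delta_\phi u\in L^2(\Om)$, and set $M(u):=\|\na u\|(\|\na u\|+\|\Delta_\phi u\|)$. We say that $\p_nu\in L^2(\p\Om)$ if there is a function $\p_nu$ in that space with
\begin{align*}
(\na u,\na\zeta)+(\Delta_\phi u,\zeta)=(\p_nu,\zeta)_\p\quad\text{for all }\zeta\in H^1(\Om).
\end{align*}
Bounds of the following kind are well known and go back to the Rellich identity; see \cite{JK}. We derive the multiplicative form needed above by difference quotients, in the manner of Savar\'e \cite{Savare}.

\begin{lemma}\label{elliptic}
If $\p_nu\in L^2(\p\Om)$, then
\begin{align*}
\|\na u\|_{L^2(\Om_h)}^2\lesssim h\big(M(u)+\|\p_nu\|_\p^2\big)\quad\text{for all }h>0 .
\end{align*}
If $u\in H^1_0(\Om)$, then $\p_nu\in L^2(\p\Om)$ and $\|\p_nu\|_\p^2\lesssim M(u)$.
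\end{lemma}

\begin{proof}
Since $M(u)\ge\|\na u\|^2$, it is enough to consider small $h$. Let $\Phi_h$ be the flow of $-\xi$. In a chart where $\Om=\{x_d>g(x')\}$, we have $-\xi\cdot\na(x_d-g(x'))\ge1$ a.e.\ near the boundary. By mollification, the height $x_d-g(x')$ increases at least at unit speed along the flow there. Thus $\Phi_h(\overline\Om)\subset\Om$, and the set $L_h:=\Om\setminus\Phi_h(\Om)$ contains $\Om_{ch}$. Moreover, $(\tau,x)\mapsto\Phi_\tau(x)$ is an injective Lipschitz map from $(0,h)\times\p\Om$ into $L_h$, with Jacobian $(\xi\cdot n_x)\det D\Phi_\tau\gtrsim1$. Put $I_h:=\int_{L_h}|\na u|^2e^{-\phi}\dif x$.

Suppose first that $\p_nu\in L^2(\p\Om)$, and let $u_h:=u\circ\Phi_h$. A change of variables and integration along the flow give
\begin{align*}
\|\na u_h\|^2\le(1+Ch)\|\na u\|^2-I_h,\qquad\|u-u_h\|\lesssim h\|\na u\|,\qquad\|u-u_h\|_\p^2\lesssim hI_h .
\end{align*}
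By convexity,
\begin{align*}
\|\na u\|^2-\|\na u_h\|^2\le2\re(\na u,\na(u-u_h))\le2\|\Delta_\phi u\|\|u-u_h\|+2\|\p_nu\|_\p\|u-u_h\|_\p .
\end{align*}
Hence $I_h\lesssim hM(u)+\|\p_nu\|_\p(hI_h)^{1/2}$, which implies the first assertion.

Now let $u\in H^1_0(\Om)$, extended by zero, and let $u_h:=u\circ\Phi_{-h}$. This function belongs to $H^1_0(\Om)$ and vanishes on $L_h$. It satisfies $\|\na u_h\|^2\le(1+Ch)\|\na u\|^2$ and $\|u-u_h\|\lesssim h\|\na u\|$. Therefore
\begin{align*}
I_h\le\|\na(u-u_h)\|^2=\|\na u_h\|^2-\|\na u\|^2-2\re(\Delta_\phi u,u-u_h)\lesssim hM(u).
\end{align*}
For $\zeta\in C^1(\overline\Om)$ we have $(\na u,\na(\eta_h\zeta))+(\Delta_\phi u,\eta_h\zeta)=0$. Letting $h\to0$, we get
\begin{align*}
|(\na u,\na\zeta)+(\Delta_\phi u,\zeta)|&=\lim_{h\to0}|(\na u,\zeta\na\eta_h)|\\
&\lesssim M(u)^{1/2}\limsup_{h\to0}h^{-1/2}\|\zeta\|_{L^2(\Om_{2h})}\lesssim M(u)^{1/2}\|\zeta\|_\p .
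\end{align*}
The second assertion follows by density and the Riesz representation theorem.
\end{proof}

\end{document}
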